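\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\begin{center}
{\Large\textbf{Sharp $L^p$ discrepancy estimates for 2-dimensional lattices}}

\vspace{6mm}

{\footnotesize \textbf{Keywords:} continued fraction, low discrepancy, symmetrization,\\ Riesz product, Orlicz norm, limit distribution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the $L^p$ discrepancy of $2$-dimensional lattices and of their symmetrizations up to a universal constant factor, for any number of points and all $1\le p\le\infty$ at once. This leads to a characterization of the lattices of optimal discrepancy in $L^p$ for every $0<p<\infty$, and in exponential Orlicz spaces. For $p=2$ it removes a growth hypothesis from a result of Borda, answering his question. We also prove an asymptotic formula in terms of independent random variables, and use it to confirm his two conjectures on the limit distribution for unsymmetrized lattices, with an explicit limit law.
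\end{abstract}

\section{Introduction}

For a finite multiset $\mathcal P\subset[0,1)^2$ and $0<p\le\infty$, put
\[ \Delta_{\mathcal P}(x,y)=|\mathcal P\cap([0,x)\times[0,y))|-|\mathcal P|xy,\qquad D_p(\mathcal P)=\|\Delta_{\mathcal P}\|_{L^p([0,1]^2)} . \]
For finite $p$, the smallest possible order of the $L^p$ discrepancy $D_p(\mathcal P)$ is $\sqrt{\log|\mathcal P|}$. The lower bound is due to Roth \cite{RO} for $p=2$, Schmidt \cite{SC} for $p>1$, Hal\'asz \cite{HA} for $p=1$, and Hinrichs \cite{HI} for $0<p<1$. The smallest possible order of $D_\infty(\mathcal P)$ is $\log|\mathcal P|$, see \cite{DT}.

This paper concerns the lattice and the symmetrized lattice
\[ L(\alpha,N)=\Big\{\Big(\{n\alpha\},\frac nN\Big):0\le n<N\Big\},\qquad S(\alpha,N)=L(\alpha,N)\cup L(-\alpha,N), \]
the latter having $2N$ points when counted with multiplicity. Throughout, $N\ge2$, and $\alpha=[a_0;a_1,a_2,\dots]$ is either irrational, or a rational with denominator at least $N$ (with either of its two expansions). Its convergents are $p_k/q_k$. The letter $P$ stands for either $L$ or $S$.

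Davenport \cite{DA} proved that $D_2(S(\alpha,N))\ll\sqrt{\log N}$ for badly approximable $\alpha$. For such $\alpha$, Bilyk, Temlyakov and Yu \cite{BI,BTY2} found that the optimality of $D_2(L(\alpha,N))$ is decided by the alternating sums of the partial quotients. They also showed that a twofold symmetrization of the Fibonacci lattice is optimal in $L^p$, $1<p<\infty$ \cite{BTY1}. General irrationals were treated by Borda \cite{BO}, in terms of the conditions
\begin{gather}
\sum_{k=1}^Ka_k^2\ll K\qquad(K\to\infty),\label{C1}\\
\Big|\sum_{k=1}^K(-1)^ka_k\Big|\ll\sqrt K\qquad(K\to\infty).\label{C2}
\end{gather}
By \cite[Theorem 1]{BO}, the $L^2$ discrepancy of $S(\alpha,N)$ is optimal if and only if \eqref{C1} holds, and that of the subsequence $L(\alpha,q_K)$ is optimal if and only if \eqref{C1} and \eqref{C2} hold. For the full sequence $L(\alpha,N)$ he needed the hypothesis $a_k\ll\sqrt k/\log^2k$, and left open whether it is necessary \cite[Remark 1]{BO}. We remove this hypothesis, as well as the restriction to $p=2$.

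\begin{thm}\label{optimal} For any irrational $\alpha$ and any $0<p<\infty$,
\[ \begin{split}
D_p(S(\alpha,N))\ll\sqrt{\log N}\ &\Longleftrightarrow\ D_p(S(\alpha,q_K))\ll\sqrt{\log q_K}\ \Longleftrightarrow\ \eqref{C1},\\
D_p(L(\alpha,N))\ll\sqrt{\log N}\ &\Longleftrightarrow\ D_p(L(\alpha,q_K))\ll\sqrt{\log q_K}\ \Longleftrightarrow\ \eqref{C1}\text{ and }\eqref{C2}.
\end{split} \]
\end{thm}
\noindent For instance, $L(\alpha,N)$ is optimal if $a_k=\sqrt k$ when $k$ is a power of $4$, and $a_k=1$ for all other $k$.

Theorem \ref{optimal} comes from a two-sided estimate which is uniform in all three parameters $\alpha$, $N$, $p$. Given $N$, define $K$ by $q_{K-1}<N\le q_K$, and set
\[ b_k=a_k\quad(1\le k<K),\qquad b_K=\frac N{q_{K-1}},\qquad A=\sum_{k=1}^K(-1)^{k-1}b_k. \]
Note that $1<b_K\le a_K+1$, and that $b_K\ge a_K$ if $N=q_K$. Let $b_1^*\ge\dots\ge b_K^*$ be the numbers $b_k$ in decreasing order, and let
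\[ H_p=\sum_{j\le p}b_j^*+\sqrt p\Big(\sum_{j>p}(b_j^*)^2\Big)^{1/2}\quad(1\le p<\infty),\qquad H_\infty=\sum_{k=1}^Kb_k . \]

\begin{thm}\label{main} For all $1\le p\le\infty$,
\[ D_p(S(\alpha,N))\asymp H_p\qquad\text{and}\qquad D_p(L(\alpha,N))\asymp H_p+|A| \]
with universal implied constants. For all $0<p<\infty$, the same relations hold with $(\sum_{k=1}^Kb_k^2)^{1/2}$ in place of $H_p$, with implied constants depending only on $p$.
\end{thm}
\noindent The case $p=2$, $N=q_K$ is contained in \cite[Proposition 8]{BO}, and the case $p=\infty$ is essentially classical \cite{DT}. By results of Montgomery-Smith \cite{MS} and Hitczenko \cite{HT}, $H_p$ is also the order of the $L^p$ norm of $\sum\pm b_k$ with independent random signs.

\begin{remark}\label{tails} We also find the tails of $\Delta=\Delta_{P(\alpha,N)}$. Let $G_p=H_p$ if $P=S$, and $G_p=H_p+|A|$ if $P=L$. There are universal constants $c,C>0$ such that, with $\lambda$ the Lebesgue measure,
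\[ \lambda(\{|\Delta|\ge CG_p\})\le e^{-p}\le\lambda(\{|\Delta|\ge cG_p\})\qquad\text{for all } C\le p<\infty. \]
\end{remark}

The uniformity in $p$ gives access to the norms between $L^p$ and $L^\infty$. The quantity $D_{\exp(L^\gamma)}(\mathcal P)=\sup_{p\ge1}p^{-1/\gamma}D_p(\mathcal P)$ is equivalent to the exponential Orlicz norm of $\Delta_{\mathcal P}$. Bilyk, Lacey, Parissis and Vagharshakyan \cite{BLPV} proved that for $2\le\gamma<\infty$ its optimal order is $(\log|\mathcal P|)^{1-1/\gamma}$.

\begin{thm}\label{orlicz} Theorem \ref{optimal} remains true with $D_{\exp(L^2)}$ in place of $D_p$. For irrational $\alpha$ and $2<\gamma<\infty$,
\[ D_{\exp(L^\gamma)}(S(\alpha,N))\ll(\log N)^{1-1/\gamma}\ \Longleftrightarrow\ \sup_{t\ge1}t^{\gamma/(\gamma-1)}|\{1\le k\le K:a_k\ge t\}|\ll K. \]
The same bound holds for $L(\alpha,N)$ if and only if, in addition, $|\sum_{k=1}^K(-1)^ka_k|\ll K^{1-1/\gamma}$.
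\end{thm}

When the partial quotients are large in mean square, we can go beyond the order of magnitude. Let $\beta(u)=\frac12(\{u\}^2-\{u\}+\frac16)$, and
\[ f_L(u,v)=\beta(u+v)-\beta(u)-\beta(v)+\frac1{12},\qquad f_S(u,v)=\beta(u+v)-\beta(u-v). \]
For a finite real sequence $(c_k)$ define $M_{P,p}((c_k))=\|\sum_kc_kf_P(U_k,V_k)\|_p$, where $U_1,V_1,U_2,V_2,\dots$ are independent and uniformly distributed on $[0,1]$. As $\int_0^1\beta^2=1/720$, we have
\begin{equation}\label{M2}
M_{S,2}^2((c_k))=\frac1{360}\sum_kc_k^2,\qquad M_{L,2}^2((c_k))=\frac1{240}\sum_kc_k^2+\frac1{144}\Big(\sum_kc_k\Big)^2 .
\end{equation}

\begin{thm}\label{asymptotic} Let $1\le p<\infty$. For any $0\le n<K$,
\[ D_p(P(\alpha,N))=\Big(1+O\Big(\frac{q_n}N\Big)\Big)M_{P,p}\big(((-1)^{k-1}a_k)_{k=1}^n\big)+O\Big(\sqrt K+\sum_{k=n+1}^Kb_k\Big). \]
If $\alpha$ is a rational with denominator $N$, then
\[ D_p(P(\alpha,N))=M_{P,p}\big(((-1)^{k-1}a_k)_{k=1}^K\big)+O(\sqrt K). \]
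The implied constants depend only on $p$.
\end{thm}
\noindent The term $\sqrt K$ in the first formula cannot be reduced, since $D_2^2(S(\alpha,N))\sim K/(30\sqrt5)$ for the golden ratio \cite{BO}, whereas \eqref{M2} gives $n/360$.

We turn to random lattices. Borda \cite[Theorems 4 and 6]{BO} proved that $5\pi^3D_2^2(S(\alpha,N))/\log^2N$ is asymptotically standard L\'evy distributed, both for random reals and for random Farey fractions. In both settings he conjectured that $D_2^2(L(\alpha,N))/\log^2N$ has a nondegenerate limit law too. We prove the two conjectures, for every $1\le p<\infty$. Let $(\xi_j)$ be the points of a Poisson process on $\mathbb R\setminus\{0\}$ with intensity $6\pi^{-2}x^{-2}\dd x$, and let
\[ Z_{P,p}=\lim_{\delta\to0}M_{P,p}\big((\xi_j)_{|\xi_j|>\delta}\big). \]
We will see that the limit exists almost surely, and is a positive, nonconstant random variable.

\begin{thm}\label{irrational} Let $\alpha$ have an absolutely continuous distribution $\mu$ on $[0,1]$. For any $1\le p<\infty$,
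\[ \frac{D_p(P(\alpha,N))}{\log N}\to Z_{P,p}\qquad\text{in distribution as }N\to\infty. \]
Moreover, $Z_{L,2}$ is distributed as $\varrho(g_1)/(2\pi|g_2|)$, where $g_1,g_2$ are independent standard Gaussians, and
\[ \varrho(z)=\E\big|z+\sqrt{3/5}\,g_2\big|=z\operatorname{erf}\big(z\sqrt{5/6}\big)+\sqrt{6/(5\pi)}\,e^{-5z^2/6}. \]
\end{thm}

\begin{thm}\label{rational} Let $r/q$ be uniformly distributed on the set $\mathcal F_Q$ of reduced fractions in $(0,1)$ with $q\le Q$. For any $1\le p<\infty$,
\[ \frac{D_p(P(r/q,q))}{\log q}\to Z_{P,p}\qquad\text{in distribution as }Q\to\infty. \]
\end{thm}
\noindent Since $1/g_2^2$ is standard L\'evy, the conjectured limit law is a scale mixture of L\'evy laws. We do not estimate the rate of convergence. Related earlier results are the Cauchy law for Dedekind sums of Vardi \cite{VA}, and the temporal limit theorems of Dolgopyat and Sarig \cite{DS}, where random series indexed by a Poisson process describe the ergodic sums of the sawtooth function.

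Theorems \ref{optimal}--\ref{asymptotic} are proved in Section \ref{sec2}, where a pointwise formula for the discrepancy function takes the place of the Parseval formula used in \cite{DA,BO}. Theorem \ref{irrational} is proved in Section \ref{sec3}, and is transferred to rationals in Section \ref{sec4}.

\section{$L^p$ discrepancy via a reciprocity formula}\label{sec2}

\subsection{The main estimates}

Implied constants are universal unless indicated otherwise. We write $\|u\|$ for the distance from $u$ to the nearest integer, $e(u)=e^{2\pi iu}$, and $\psi(u)=\{u\}-1/2$. The function $\beta$ is even, continuous and of mean zero, and $\beta'=\psi$ off the integers.

Let $\theta_k=q_k\alpha-p_k$, with $q_{-1}=0$ and $\theta_{-1}=-1$. The numbers $\theta_{-1},\dots,\theta_{K-1}$ are nonzero and alternate in sign. For $0\le k<K$,
\[ \theta_{k+1}=a_{k+1}\theta_k+\theta_{k-1},\qquad|\theta_{k-1}|=a_{k+1}|\theta_k|+|\theta_{k+1}|,\qquad\frac1{2q_{k+1}}\le|\theta_k|\le\frac1{q_{k+1}}, \]
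and also $|\theta_{k+1}|\le|\theta_k|$, $|\theta_{k+1}|\le|\theta_{k-1}|/2$ and $q_{k+1}\ge2q_{k-1}$. In particular, $K\ll\log N$. For $(x,y)\in[0,1]^2$ put
\[ x_k=q_{k-1}x,\qquad y_k=-\theta_{k-1}Ny\qquad(1\le k\le K). \]

\begin{prop}\label{formula} We have
\[ \Delta_{P(\alpha,N)}(x,y)=\sum_{k=1}^K(-1)^{k-1}a_kf_P(x_k,y_k)+R_P(x,y), \]
where $\|R_P\|_p\ll\min\{\sqrt{pK},K\}$ for all $1\le p<\infty$.
\end{prop}
\noindent The function $f_P$ is bounded, $|f_P(u,v)|\le|v|$, and $a_KN|\theta_{K-1}|\le b_K$. Hence
\begin{equation}\label{trivial}
|a_kf_P(x_k,y_k)|\ll b_k\qquad(1\le k\le K).
\end{equation}

\begin{prop}\label{lower} Let $2\le p<\infty$, and let $\varepsilon_1,\dots,\varepsilon_K\in[0,1]$ satisfy $\sum_k\varepsilon_k^2\le p$. Then $D_p(P(\alpha,N))\gg\sum_{k=1}^K\varepsilon_kb_k$.
\end{prop}

All upper bounds rest on the following lemma, in which the norms are taken on $[0,1]$.

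\begin{lem}\label{lacunary} Let $v_k(x)=\omega_kx+\phi_k$, $0\le k\le n$, where $1/2\le\omega_0\le\dots\le\omega_n$ and $\omega_{k+2}\ge2\omega_k$. Let $1\le p<\infty$.
\begin{enumerate}
\item[(i)] For any reals $c_k$, we have $\|\sum_kc_k\beta(v_k)\|_p\ll\sqrt p\,(\sum_kc_k^2)^{1/2}$.
\item[(ii)] If $\varphi_k$ is $1$-periodic, of mean zero, and of total variation at most $c_k$ on a period, then $\|\sum_k\varphi_k(v_k)\|_p\ll_p(\sum_kc_k^2)^{1/2}$.
\item[(iii)] If $v_{k+1}=d_kv_k+v_{k-1}$ for $1\le k<n$ with positive integers $d_k$, then
\[ \Big\|\sum_{k=1}^n(-1)^k\psi(v_{k-1})\psi(v_k)\Big\|_p\ll\sqrt{pn}. \]
\end{enumerate}
\end{lem}
\noindent For fixed $y$, the lemma applies to each of the sequences $x_k$, $x_k+y_k$ and $x_k-y_k$, $1\le k\le K$, as functions of $x$. It also applies to $|y_{K-1}|,\dots,|y_1|$ as functions of $y$, because $N|\theta_{K-2}|\ge1/2$. If $\alpha$ has denominator $N$, then $N|\theta_{K-1}|=1$, and $|y_K|$ can be included as well.

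\subsection{Optimal lattices}

We first deduce Theorems \ref{optimal}, \ref{main} and \ref{orlicz} from these three statements, whose proofs follow in Sections \ref{seclac}--\ref{seclow}.

\begin{proof}[Proof of Theorem \ref{main} and Remark \ref{tails}] It suffices to treat finite $p$, and then let $p\to\infty$. For $p\ge1$, let
\[ \tilde H_p=\max\Big\{\sum_{k=1}^K\varepsilon_kb_k:\ 0\le\varepsilon_k\le1,\ \sum_{k=1}^K\varepsilon_k^2\le p\Big\}. \]
We claim that $H_p/3\le\tilde H_p\le H_p$. The second inequality follows from Cauchy--Schwarz. For the first, write $H_p=X+\sqrt p\,\sigma$ with $X=\sum_{j\le p}b_j^*$. Clearly $\tilde H_p\ge X$, so assume $\sigma>0$. If $\sqrt p\,b^*_{\lfloor p\rfloor+1}\le\sigma$, then the weights $\sqrt p\,b_j^*/\sigma$, $j>p$, show that $\tilde H_p\ge\sqrt p\,\sigma$. Otherwise $\sqrt p\,\sigma<p\,b^*_{\lfloor p\rfloor+1}\le2X$. This proves the claim.

Writing $\|b\|_2=(\sum_kb_k^2)^{1/2}$, we see from the definition and from $b_k\ge1$ that
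\begin{equation}\label{Hprop}
\|b\|_2\le\tilde H_p\le\sqrt p\,\|b\|_2,\qquad\tilde H_p\ge\min\{\sqrt{pK},K\},\qquad\tilde H_{tp}\le\sqrt t\,\tilde H_p\quad(t\ge1).
\end{equation}

In Proposition \ref{formula}, the constant terms $1/12$ of $f_L$ with $k<K$ add up to $A/12+O(b_K)$. Remove them. By \eqref{trivial}, the term $k=K$ and the terms belonging to the $\lfloor p\rfloor$ largest $b_k$ contribute $O(X)$. The other terms form at most three sums, each of $L^p$ norm $O(\sqrt p\,\sigma)$ by Lemma \ref{lacunary} (i) and Fubini's theorem. Since $\|R_P\|_p\ll H_p$ by \eqref{Hprop}, we obtain
\[ \|\Delta_{S(\alpha,N)}\|_p\ll H_p\qquad\text{and}\qquad\|\Delta_{L(\alpha,N)}-A/12\|_p\ll H_p . \]
Write $D_p=D_p(P(\alpha,N))$. For $p\ge2$, Proposition \ref{lower} gives $D_p\gg H_p$. If $P=L$, it follows that $|A|\ll D_p+H_p\ll D_p$ as well. Hence $D_p\asymp G_p$ for all $p\ge2$.

In particular, $D_{2r}\ll D_r$ for $r\ge2$ by \eqref{Hprop}. The Paley--Zygmund inequality for $|\Delta|^r$ now gives, with a universal $C_0\ge1$,
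\[ \lambda(\{|\Delta|\ge D_r/2\})\ge(1-2^{-r})^2(D_r/D_{2r})^{2r}\ge e^{-C_0r}\qquad(r\ge2). \]
The choice $r=2$ yields $\frac12e^{-2C_0/p}D_2\le D_p\le D_2$ for $0<p\le2$. Together with \eqref{Hprop}, this completes the proof of the theorem. The choice $r=p/C_0$ gives the second inequality in Remark \ref{tails}, and the first one is Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}] Assume \eqref{C1}. Then $\|b\|_2\ll\sqrt K$, and in particular $b_K\ll\sqrt K$. If \eqref{C2} also holds, then $|A|\ll\sqrt K$. As $K\ll\log N$, Theorem \ref{main} gives the optimal bound for all $N$, and so for $N=q_K$.

Conversely, assume that $D_p(P(\alpha,q_K))\ll\sqrt{\log q_K}$. We argue as in \cite{BO}. By Theorem \ref{main},
\[ \sum_{k=1}^Ka_k^2\ll\log q_K\le\sum_{k=1}^Ka_k\le\Big(K\sum_{k=1}^Ka_k^2\Big)^{1/2}. \]
This implies \eqref{C1} and $\log q_K\ll K$. If $P=L$, we also get $|A|\ll\sqrt K$. This is \eqref{C2}, because $0\le b_K-a_K\le1$.
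\end{proof}

\begin{proof}[Proof of Theorem \ref{orlicz}] By \eqref{Hprop} we have $\sup_pp^{-1/2}H_p\asymp\|b\|_2$, so the previous proof applies to $\gamma=2$. Let $\gamma>2$, and put
\[ B=\max_jj^{1-1/\gamma}b_j^*=\sup_{t\ge1}t\,|\{k:b_k\ge t\}|^{1-1/\gamma}. \]
Inserting $b_j^*\le Bj^{1/\gamma-1}$ in the definition of $H_p$ gives $H_p\ll_\gamma Bp^{1/\gamma}$, while $H_j\ge jb_j^*$. Hence $\sup_pp^{-1/\gamma}H_p\asymp_\gamma B$. By Theorem \ref{main}, the Orlicz discrepancies of $S(\alpha,N)$ and $L(\alpha,N)$ are thus of order $B$ and $B+|A|$, respectively.

The stated conditions are sufficient, since $b_k\le2a_k$, $b_K\le B$ and $K\ll\log N$. Conversely, if $B\ll(\log q_K)^{1-1/\gamma}$ for $N=q_K$, then
\[ \log q_K\le\sum_jb_j^*\ll BK^{1/\gamma}\ll(\log q_K)^{1-1/\gamma}K^{1/\gamma}. \]
Therefore $\log q_K\ll K$, and necessity follows from $a_k\le b_k$ and $b_K-a_K\le1$.
\end{proof}

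\subsection{Proof of Lemma \ref{lacunary}}\label{seclac}

We use approximation by martingales, a standard method for lacunary series \cite{PS}. Let $E_m$ be the conditional expectation with respect to the coarsest partition of $[0,1]$ into equal dyadic intervals $I$ of length $|I|\le1/\omega_m$. These partitions are nested, and $|I|\ge1/(2\omega_m)$.

Given a sum $Z=\sum_{k=0}^nX_k$, let $Z_m=\sum_{k\le m}X_k$ and
\[ e_m=E_mZ-Z_m=(E_mZ_m-Z_m)+\sum_{k>m}E_mX_k. \]
The martingale $E_mZ$, $0\le m\le n$, starts at $X_0+e_0$, ends at $Z+e_n$, and has differences $X_m+e_m-e_{m-1}$. The inequalities of Azuma--Hoeffding and of Burkholder therefore give, respectively,
\begin{align}
\|Z\|_p^2&\ll p\sum_m(\|X_m\|_\infty^2+\|e_m\|_\infty^2)\qquad(p\ge1),\label{azuma}\\
\|Z\|_p^2&\ll_p\sum_m(\|X_m\|_p^2+\|e_m\|_p^2)\qquad(p\ge2).\label{burk}
\end{align}
Note also that $\omega_k/\omega_m\ll2^{-(m-k)/2}$ for $k\le m$.

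\medskip\noindent\textbf{(i)} Let $X_k=c_k\beta(v_k)$. For $k\le m$ we have $|E_mX_k-X_k|\ll|c_k|\omega_k/\omega_m$, as $\beta$ is Lipschitz. For $k>m$ we have $|E_mX_k|\ll|c_k|\omega_m/\omega_k$, as $\beta$ has mean zero. Thus $\|e_m\|_\infty\ll\sum_k|c_k|2^{-|k-m|/2}$, and the claim follows from \eqref{azuma} and Young's convolution inequality.

\medskip\noindent\textbf{(ii)} We may assume $p\ge2$. Let $X_k=\varphi_k(v_k)$. The estimate for $k>m$ is unchanged. For $k\le m$, the function $E_mX_k-X_k$ is bounded by $c_k$. Its $L^1$ norm is at most $|I|$ times the total variation of $X_k$ on $[0,1]$, and so is $\ll c_k\omega_k/\omega_m$. Hence $\|e_m\|_p\ll\sum_kc_k2^{-|k-m|/(2p)}$, and we conclude using \eqref{burk}.

\medskip\noindent\textbf{(iii)} Let $X_0=0$ and $X_k=(-1)^k\psi(v_{k-1})\psi(v_k)$. By \eqref{azuma}, it is enough to show that $\|e_m\|_\infty\ll1$. By perturbing $\phi_0,\phi_1$ and using dominated convergence, we may assume that $v_0$ and $v_1$ are never both integers on $[0,1]$. By the recursion, the same is then true of any two consecutive $v_k$.

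Consider first $Z_m$. Suppose that $v_k(x^*)\in\mathbb Z$ with $1\le k<m$. The two terms containing $\psi(v_k)$ add up to
\[ X_k+X_{k+1}=(-1)^k\psi(v_k)\big(\psi(v_{k-1})-\psi(v_{k+1})\big). \]
The last factor is continuous at $x^*$, and vanishes there by the recursion. Hence $X_k+X_{k+1}$ is continuous at $x^*$. The pairs arising from different $k$ at the same point are disjoint. Consequently $Z_m$ can jump only where $v_0$ or $v_m$ is an integer, and only by $O(1)$. Each $I$ contains $O(1)$ such points, and $|Z_m'|\le\sum_{k\le m}\omega_k\ll\omega_m$ apart from finitely many points. Thus the oscillation of $Z_m$ on $I$ is $O(1)$, and $|E_mZ_m-Z_m|\ll1$.

It remains to show that $\|E_mX_k\|_\infty$ decays geometrically in $k-m$. Let $k\ge m+3$, $j=\lfloor(k+m)/2\rfloor$ and $h=F_{k-j}$, where $F_1=F_2=1,F_3=2,\dots$ are the Fibonacci numbers. We claim that for all integers $r,r'$ with $0<|r|\le h$,
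\begin{equation}\label{gap}
|r\omega_{k-1}+r'\omega_k|\ge\omega_j.
\end{equation}
Put $\rho_{k+1}=r$, $\rho_k=r'$ and $\rho_{i-1}=\rho_{i+1}+d_{i-1}\rho_i$ for $j+2\le i\le k$. Then for all $j<i\le k$,
\[ r\omega_{k-1}+r'\omega_k=\rho_{i+1}\omega_{i-1}+\rho_i\omega_i,\qquad(\rho_{i+1},\rho_i)\ne(0,0). \]
If $\rho_i\rho_{i+1}\ge0$ for one such $i$, then \eqref{gap} follows. Otherwise $\rho_{j+1},\dots,\rho_{k+1}$ are nonzero and alternate in sign, so $|\rho_{i+1}|\ge|\rho_i|+|\rho_{i-1}|$. This leads to the contradiction $|r|\ge F_{k-j+1}>h$.

Let $\psi_h(u)=-\sum_{0<|r|\le h}e(ru)/(2\pi ir)$, so that $\|\psi-\psi_h\|_2\ll h^{-1/2}$. Since $\omega_{k-1}|I|\ge1/2$, replacing $\psi$ by $\psi_h$ changes the average of $X_k$ on $I$ by $O(h^{-1/2})$, by Cauchy--Schwarz. Integrating term by term and using \eqref{gap}, we get
\[ \|E_mX_k\|_\infty\ll h^{-1/2}+\frac{\log^2(2h)}{\omega_j|I|}\ll F_{\lceil(k-m)/2\rceil}^{-1/2}+(k-m)^22^{-(k-m)/4}. \]
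The sum over $k\ge m+3$ is $O(1)$, hence $\|e_m\|_\infty\ll1$.\qed

\subsection{Proof of Proposition \ref{formula}}

Identity \eqref{recip} below is a version for incomplete sums of the reciprocity law of Rademacher \cite{RA}. Iterating such laws along the Euclidean algorithm is classical, see Knuth \cite{KN}.

Let $u_k=u_k(s,t)=q_ks-\theta_kt$. Then $u_{-1}=t$ and $u_{k+1}=a_{k+1}u_k+u_{k-1}$. Define
\[ W(s,t)=\sum_{k=1}^{K-1}(-1)^k\psi(u_{k-1})\psi(u_k),\qquad\Phi(s,t)=\sum_{k=0}^{K-1}(-1)^ka_{k+1}\beta(u_k)+W(s,t). \]
Ignoring a null set, we assume that $x\notin\mathbb Q+\mathbb Q\alpha$, that $0<y<1$, and that none of $u_{-1},\dots,u_{K-1}$ is an integer at $(0,Ny)$ or at $(x,Ny)$.

Fix $s\in\{0,x\}$, and let $t$ run through $[\tau,Ny]$ with a sufficiently small $\tau>0$. Brackets $[\,\cdot\,]$ will denote the increment over this interval. Two consecutive $u_k$ are never both integers on it. Indeed, $u_{-1}$ and $u_0$ would then be integers, so $s\equiv\ell\alpha\pmod1$ with an integer $0<\ell<N$, which is impossible. The Stieltjes integrals
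\[ J_k=J_k(s)=\int_{t=\tau}^{Ny}\psi(u_k)\dd\lfloor u_{k-1}\rfloor\qquad(0\le k\le K) \]
are therefore well defined. We have $J_0(s)=\sum_{0<\ell<Ny}\psi(s-\ell\alpha)$ and $|J_K|\le\frac12(N|\theta_{K-1}|+1)\le1$.

Let $0\le k<K$. At the jumps of $\lfloor u_k\rfloor$ we have $\psi(u_{k-1})=\psi(u_{k+1})$. Since $\mathrm d\psi(u)=\mathrm du-\mathrm d\lfloor u\rfloor$, integration by parts gives
\[ [\psi(u_{k-1})\psi(u_k)]=\int\psi(u_k)\dd u_{k-1}-J_k+\int\psi(u_{k-1})\dd u_k-J_{k+1}, \]
that is,
\begin{equation}\label{recip}
J_k+J_{k+1}=\Big[\frac{\theta_{k-1}}{\theta_k}\beta(u_k)+\frac{\theta_k}{\theta_{k-1}}\beta(u_{k-1})-\psi(u_{k-1})\psi(u_k)\Big].
\end{equation}
Multiply by $(-1)^k$ and sum over $0\le k<K$. The left side telescopes to $J_0+O(1)$. On the right, the coefficient of $\beta(u_k)$ for $0\le k\le K-2$ is
\[ (-1)^k\frac{\theta_{k-1}-\theta_{k+1}}{\theta_k}=-(-1)^ka_{k+1}. \]
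For $k=K-1$ the same value is correct up to an error $|\theta_K/\theta_{K-1}|\le1$, and the coefficient of $\beta(u_{-1})$ is $O(1)$. Hence $J_0(s)=-[\Phi(s,\cdot)]+O(1)$.

For $w\in(0,1)\setminus\{x\}$ we have $\mathbf 1_{[0,x)}(w)-x=\psi(-w)-\psi(x-w)$. Therefore
\[ \Delta_{L(\alpha,N)}(x,y)=J_0(0)-J_0(x)+O(1)=[\Phi(x,\cdot)]-[\Phi(0,\cdot)]+O(1). \]
Now let $\tau\to0$. Then $W(x,\tau)\to W(x,0)$. Each product in $W(0,\tau)$ tends to $-1/4$, because the $\theta_k$ alternate in sign, so the limit of $W(0,\tau)$ is $O(1)$. As $\beta(0)=1/12$, we obtain the stated formula for $P=L$ with
\[ R_L(x,y)=W(x,Ny)-W(x,0)-W(0,Ny)+O(1). \]
Trivially $|R_L|\ll K$. Lemma \ref{lacunary} (iii) applies in the variable $x$ to the first two sums. It also applies in the variable $y$ to the third sum, after we drop its last term, reverse the order, and use that $\psi$ is odd off the integers. Thus $\|R_L\|_p\ll\sqrt{pK}$.

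Finally, $\{-\ell\alpha\}=1-\{\ell\alpha\}$ for $0<\ell<N$, so almost everywhere
\[ \Delta_{S(\alpha,N)}(x,y)=\Delta_{L(\alpha,N)}(x,y)-\Delta_{L(\alpha,N)}(1-x,y)+O(1). \]
The case $P=S$ now follows from $f_L(u,v)-f_L(-u,v)=f_S(u,v)$.\qed

\subsection{Proof of Proposition \ref{lower}}\label{seclow}

We test against Riesz products, following the idea of Hal\'asz \cite{HA}, but with trigonometric factors of frequencies $q_k$.

\begin{lem}\label{cosine} Let $\eta\in\mathbb R$ and $C_n=\sum_{\ell=0}^{n-1}\cos(2\pi\ell\eta)$. Then $N^{-1}\sum_{n=1}^N|C_n|\gg\min\{N,1/\|\eta\|\}$.
\end{lem}

\begin{proof} Let $h=\lceil\min\{N,1/\|\eta\|\}/26\rceil$, and call $\ell$ good if $|\cos(2\pi\ell\eta)|\ge1/2$. Since $2\pi(h-1)\|\eta\|\le1/4$, every good $\ell$ satisfies $|C_{\ell+h}-C_\ell|\ge h/4$. If $\ell$ is not good, then $2\ell$ is. Hence $[0,N-h]$ contains at least $(N-h+1)/4\ge N/8$ good integers, and $2\sum_{n=1}^N|C_n|\ge Nh/32$.
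\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}] Write $\Delta=\Delta_{P(\alpha,N)}$ and $D_p=\|\Delta\|_p$. For fixed $x\ge1/2$, the function $\Delta$ is linear in $y$ on each interval $((n-1)/N,n/N]$, and changes there by at least $1/2$. Therefore $D_p\ge D_1\gg1$. On the same interval, $\Delta(x,y)$ differs from $h_n(x)=\Delta(x,n/N)$ by at most $2$ for all $x$. Thus
\begin{equation}\label{slices}
\frac1N\sum_{n=1}^N\|h_n\|_p\le D_p+2\ll D_p.
\end{equation}
For $m\ne0$, the Fourier coefficient $\hat h_n(m)$ equals
\[ \frac1{2\pi im}\sum_{\ell=0}^{n-1}e(-\ell m\alpha)\quad\text{if }P=L,\qquad\frac1{\pi im}\sum_{\ell=0}^{n-1}\cos(2\pi\ell m\alpha)\quad\text{if }P=S. \]
In both cases, summing the geometric series and applying Lemma \ref{cosine} give
\begin{equation}\label{coeff}
|\hat h_n(m)|\le\frac1{|m|\,\|m\alpha\|},\qquad\frac1N\sum_{n=1}^N|\hat h_n(q_{k-1})|\gg\frac{\min\{N,q_k\}}{q_{k-1}}\ge b_k\quad(1\le k\le K).
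\end{equation}
In particular $D_p\gg\max_kb_k$, so we may ignore the indices $k\le3$.

Let $d\ge4$ be a large universal integer, and let $\mathcal K$ be the intersection of $\{4,\dots,K\}$ with a residue class mod $d$. For fixed $n$, put
\[ \Pi(x)=\prod_{k\in\mathcal K}\big(1+\varepsilon_k\cos(2\pi q_{k-1}x+\arg\hat h_n(q_{k-1}))\big)\ge0. \]
Along $\mathcal K$, the numbers $q_{k-1}$ increase and the numbers $|\theta_{k-1}|$ decrease by a factor of at least $4$ at each step. The frequencies $m=\sum_{k\in\mathcal K}\sigma_kq_{k-1}$, $\sigma_k\in\{0,\pm1\}$, are therefore distinct. Hence $\|\Pi\|_1=1$ and $\|\Pi\|_2^2=\prod(1+\varepsilon_k^2/2)\le e^{p/2}$. By H\"older's inequality, $\|\Pi\|_{p/(p-1)}\le\|\Pi\|_2^{2/p}<2$, so
\[ \Big|\int_0^1h_n(x)(\Pi(x)-1)\dd x\Big|\le3\|h_n\|_p. \]

The frequencies with exactly one nonzero $\sigma_k$ contribute $\sum_{k\in\mathcal K}\varepsilon_k|\hat h_n(q_{k-1})|$ to this integral. Consider next those whose first and last nonzero $\sigma_k$ have given indices $i<j$. They satisfy $|m|\ge\frac23q_{j-1}$ and
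\[ \frac23|\theta_{i-1}|\le\Big|\sum_k\sigma_k\theta_{k-1}\Big|\le\frac43|\theta_{i-1}|\le\frac4{3q_4}<\frac12. \]
Thus $\|m\alpha\|\gg1/q_i$, and \eqref{coeff} gives $|\hat h_n(m)|\ll q_i/q_{j-1}\ll2^{-(j-i)/2}$. The sum of $|\hat\Pi(m)|$ over these frequencies is
\[ \varepsilon_i\varepsilon_j\prod_{k\in\mathcal K,\ i<k<j}(1+\varepsilon_k)\le\varepsilon_i\varepsilon_j2^{(j-i)/4}. \]
The total contribution of all pairs $i<j$ in $\mathcal K$ is therefore
\[ \ll\sum_{i<j}\varepsilon_i\varepsilon_j2^{-(j-i)/4}\ll2^{-d/4}\sum_{k\in\mathcal K}\varepsilon_k^2\le2^{-d/4}\sum_{k\in\mathcal K}\varepsilon_kb_k. \]
Average over $n$, and use \eqref{slices} and \eqref{coeff}. If $d$ is large enough, we get $D_p\gg\sum_{k\in\mathcal K}\varepsilon_kb_k$. It remains to sum over the $d$ residue classes.
\end{proof}

\subsection{Proof of Theorem \ref{asymptotic}}

In this subsection the implied constants depend on $p$. By Proposition \ref{formula} and \eqref{trivial}, it is enough to evaluate the $L^p$ norm of
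\[ Y=\sum_{k=1}^n(-1)^{k-1}a_kf_P(x_k,y_k), \]
where $1\le n<K$ for the first claim and $n=K$ for the second. We show that random perturbations of size $1/a_k$ make the arguments independent, or nearly so.

Let $\bar p=\max\{p,2\}$, $r=\lceil p\rceil+1$ and $\ell_k=\lceil a_k/r\rceil$. Let $\kappa_k$ be the probability density on $\mathbb R/\mathbb Z$ proportional to $(\sin(\pi\ell_kt)/\sin(\pi t))^{2r}$. It is a trigonometric polynomial of degree $r(\ell_k-1)<a_k$, and $\kappa_k(t)\ll\ell_k(1+\ell_k\|t\|)^{-2r}$. Let $\eta_k,\eta_k'$ have density $\kappa_k$, and let $x,y$ be uniform on $[0,1]$, all independent. Then $\E\|\eta_k\|^{\bar p}\ll a_k^{-\bar p}$. Put
\[ \tilde Y=\sum_{k=1}^n(-1)^{k-1}a_kf_P(x_k+\eta_k,y_k+\eta_k'). \]
The function $w\mapsto a_k(\beta(w+\eta)-\beta(w))$ has mean zero and total variation at most $2a_k\|\eta\|$. Applying Lemma \ref{lacunary} (ii) conditionally on the perturbations, and then Minkowski's inequality, we obtain
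\begin{equation}\label{coupling}
\|\tilde Y-Y\|_{\bar p}\ll\Big\|\sum_{k=1}^na_k^2(\|\eta_k\|+\|\eta_k'\|)^2\Big\|_{\bar p/2}^{1/2}\ll\sqrt K.
\end{equation}

Let $|m_k|\le a_k-1$, $1\le k\le n$, be integers which are not all zero. We have $(a_k-1)q_{k-1}\le q_k-q_{k-1}$ and $(a_k-1)|\theta_{k-1}|\le|\theta_{k-2}|-|\theta_{k-1}|$. Isolating the last, respectively the first, nonzero $m_k$ and telescoping, we find
\begin{equation}\label{free}
\Big|\sum_{k=1}^nm_kq_{k-1}\Big|\ge1,\qquad\Big|\sum_{k=1}^nm_kN\theta_{k-1}\Big|\ge N|\theta_{n-1}|\ge\frac N{2q_n}=:\Omega.
\end{equation}
The vectors $(x_k+\eta_k)_{k\le n}$ and $(y_k+\eta'_k)_{k\le n}$ in $(\mathbb R/\mathbb Z)^n$ are independent. Their densities at a point $(w_k)$ are
\[ \int_0^1\prod_{k=1}^n\kappa_k(w_k-q_{k-1}x)\dd x\qquad\text{and}\qquad\int_0^1\prod_{k=1}^n\kappa_k(w_k+N\theta_{k-1}y)\dd y. \]
By \eqref{free}, the first density is identically $1$. If $\alpha$ has denominator $N$, then all $N\theta_{k-1}$ are integers, and the second density is $1$ as well. In this case $\|\tilde Y\|_p$ is exactly the value of $M_{P,p}$ in the theorem, and the second claim follows from \eqref{coupling}.

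In general, the second integrand is a nonnegative exponential sum in $y\in\mathbb R$ with constant term $1$, all of whose other frequencies have absolute value at least $\Omega$. Selberg's construction \cite{VL} provides integrable functions $\chi^-\le\mathbf 1_{[0,1]}\le\chi^+$ with integrals $1\pm1/\Omega$, whose Fourier transforms vanish outside $(-\Omega,\Omega)$. Integrating against them shows that the second density lies between $1-2q_n/N$ and $1+2q_n/N$. Hence $\|\tilde Y\|_p$ is $1+O(q_n/N)$ times the value of $M_{P,p}$, and the first claim follows from \eqref{coupling}.\qed

\section{Typical irrationals}\label{sec3}

Fix $P$ and $1\le p<\infty$, and write $M=M_{P,p}$. Implied constants may depend on $p$.

\subsection{The limit law}

The functional $M$ is a permutation invariant seminorm on finitely supported sequences, and
\begin{equation}\label{Mbound}
\max_k|c_k|\ll M((c_k))\ll\Big(\sum_kc_k^2\Big)^{1/2}+\Big|\sum_kc_k\Big|.
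\end{equation}
The upper bound follows from Hoeffding's inequality. For the lower bound, subtract the mean and condition on a single pair $(U_k,V_k)$.

Almost surely only finitely many $|\xi_j|$ exceed $1$, and $\sum_j\xi_j^2<\infty$. The sums $\sum_{\delta<|\xi_j|\le1}\xi_j$ form an $L^2$ bounded martingale as $\delta$ decreases, so $X=\lim_{\delta\to0}\sum_{|\xi_j|>\delta}\xi_j$ exists almost surely. By \eqref{Mbound}, the limit $Z_{P,p}$ exists and is finite, and $Z_{P,p}\gg\max_j|\xi_j|$. It is thus positive and unbounded, and in particular nonconstant.

By \eqref{M2} we have $Z_{L,2}^2=\frac1{240}\sum_j\xi_j^2+\frac1{144}X^2$. Take $g_1,g_2$ independent of the Poisson process, and let $s>0$. Writing $e^{-s^2X^2/288}$ as the average of $e^{isg_1X/12}$ over $g_1$, the exponential formula for Poisson processes gives
\[ \E e^{-s^2Z_{L,2}^2/2}=\E\exp\Big(-\frac6{\pi^2}\int_{\mathbb R}\frac{1-e^{-s^2x^2/480}\cos(sg_1x/12)}{x^2}\dd x\Big). \]
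Here $e^{-s^2x^2/480}\cos(sg_1x/12)$ is the average of $\cos(sx(g_1+\sqrt{3/5}\,g_2)/12)$ over $g_2$. Since $\int_{\mathbb R}(1-\cos cx)x^{-2}\dd x=\pi|c|$, we obtain
\[ \E e^{-s^2Z_{L,2}^2/2}=\E e^{-s\varrho(g_1)/(2\pi)}. \]
On the other hand, $\E e^{-c^2/(2g_2^2)}=e^{-c}$ for $c\ge0$. By the uniqueness of Laplace transforms, $Z_{L,2}$ is distributed as $\varrho(g_1)/(2\pi|g_2|)$.

\subsection{Convergence in distribution}

Let $\nu$ be the Gauss measure, with density $1/((1+x)\log2)$ on $[0,1]$. We need three classical facts, see \cite{IK}.
\begin{enumerate}
\item[(a)] For all integers $k,t\ge1$ we have $\nu(a_k\ge t)=\log(1+1/t)/\log2$.
\item[(b)] There is $0<\vartheta<1$ such that $|\nu(B\cap B')-\nu(B)\nu(B')|\ll\vartheta^\ell\nu(B)\nu(B')$ whenever $k,\ell\ge1$, $B\in\sigma(a_1,\dots,a_k)$ and $B'\in\sigma(a_j:j\ge k+\ell)$.
\item[(c)] Under $\nu$, the variable $k^{-1/2}(\log q_k-\frac{\pi^2}{12\log2}k)$ converges in distribution to a Gaussian (see also \cite{MO}).
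\end{enumerate}
Let $T=\log N$, and let $n=n(\alpha,N)$ be the largest index with $q_n\le N/T^{1/4}$. Put $c_k=(-1)^{k-1}a_k/T$.

\begin{lem}\label{poisson} Let $\alpha$ have an absolutely continuous distribution $\mu$ on $[0,1]$. As $N\to\infty$, we have $\mu(q_n<N/\sqrt T)\to0$, and $M((c_k)_{k\le n})\to Z_{P,p}$ in distribution.
\end{lem}

\begin{proof} By absolute continuity, it is enough to estimate exceptional sets in the measure $\lambda$ or $\nu$. If $q_n<N/\sqrt T$, then $\|q\alpha\|<T^{1/4}/N$ for some $1\le q<N/\sqrt T$. This event has Lebesgue measure at most $2T^{-1/4}$, which proves the first claim.

Let $n_0=\lfloor12\pi^{-2}T\log2\rfloor$. By (c), we have $|n-n_0|\le T^{2/3}$ with probability tending to $1$. By (a), the $\nu$-expectation of $\min\{a_k,T\}$ is $O(\log T)$, so $\sum_{|k-n_0|\le T^{2/3}}|c_k|\to0$ in measure. In view of \eqref{Mbound}, we may replace $n$ by $n_0$.

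Next we show that the point process formed by $c_1,\dots,c_{n_0}$ converges in distribution to $(\xi_j)$ on $[-\infty,\infty]\setminus\{0\}$. This is a signed form of Doeblin's Poisson law \cite{IK}. By approximation in total variation, we may assume in this step that $\mathrm d\mu/\mathrm d\nu$ is bounded and depends on finitely many partial quotients. Let $B$ be a finite union of intervals bounded away from $0$. By (a), $\nu(c_k\in B)\ll_B1/T$, and
\[ \sum_{k\le n_0}\nu(c_k\in B)\to\Lambda(B):=\frac6{\pi^2}\int_B\frac{\mathrm dx}{x^2}. \]
Fix $r$, and let $k_1<\dots<k_r\le n_0$. By (b), the probability $\mu(c_{k_1},\dots,c_{k_r}\in B)$ is always $O_{\mu,B,r}(T^{-r})$. It equals $(1+o(1))\prod_i\nu(c_{k_i}\in B)$ if $k_1$ and all gaps exceed $\sqrt T$, which excludes only $o(T^r)$ tuples. Thus the $r$th factorial moment of the number of points in $B$ tends to $\Lambda(B)^r$, and this number is asymptotically Poisson. In particular, the expected counts and the void probabilities converge, which implies the convergence of the point processes by Kallenberg's criterion \cite[Proposition 3.22]{RE}. Hence for each fixed $0<\delta<1$,
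\[ M\big((c_k)_{k\le n_0,\,|c_k|>\delta}\big)\to M\big((\xi_j)_{|\xi_j|>\delta}\big)\qquad\text{in distribution}. \]

Finally, let $Y_k=a_k\mathbf 1_{\{a_k\le\delta T\}}$. Under $\nu$, these variables have a common mean $O(\log T)$ and second moment $O(\delta T)$. By (b), $|\mathrm{Cov}(Y_k,Y_\ell)|\ll\vartheta^{|k-\ell|}\log^2T$ for $k\ne\ell$. The means cancel in pairs in the alternating sum, so \eqref{Mbound} gives
\[ \int M\big((c_k)_{k\le n_0,\,|c_k|\le\delta}\big)^2\dd\nu\ll\frac1{T^2}\int\Big(\sum_{k\le n_0}Y_k^2+\Big(\sum_{k\le n_0}(-1)^kY_k\Big)^2\Big)\dd\nu\ll\delta+\frac{\log^2T}T. \]
The second claim follows from the triangle inequality for $M$, letting first $N\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irrational}] For any $0\le n<K$, the inequalities $b_k\le N/q_{k-1}$ show that $\sum_{k>n}b_k\ll N/q_n$. Theorem \ref{asymptotic} therefore gives
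\begin{equation}\label{final}
D_p(P(\alpha,N))=\Big(1+O\Big(\frac{q_n}N\Big)\Big)M\big(((-1)^{k-1}a_k)_{k\le n}\big)+O\Big(\sqrt{\log N}+\frac N{q_n}\Big).
\end{equation}
Take $n=n(\alpha,N)$. By Lemma \ref{poisson}, we have $T^{1/4}\le N/q_n\le\sqrt T$ with probability tending to $1$, and \eqref{final} divided by $T$ converges in distribution to $Z_{P,p}$. The law of $Z_{L,2}$ was computed above.
\end{proof}

\section{Typical rationals}\label{sec4}

For $\alpha\in(0,1)$ and $Q'\ge1$, let $w(\alpha,Q')=(a_1,\dots,a_n)$, where $n$ is the largest index with $q_n\le Q'$.

\begin{lem}\label{transfer} Let $r/q$ be uniform on $\mathcal F_Q$, and let $\alpha$ be uniform on $(0,1)$. If $Q/Q'\to\infty$, then the total variation distance between the laws of $w(r/q,Q')$ and $w(\alpha,Q')$ tends to $0$.
\end{lem}

\begin{proof} The numbers whose expansion begins with a given word $(a_1,\dots,a_k)$ form an interval whose endpoints have denominators $q_k$ and $q_k+q_{k-1}$. Hence $w(\cdot,Q')$ is constant on each open interval $(u/v,u'/v')$ between consecutive Farey fractions of order $\lfloor2Q'\rfloor$. Such an interval has length $1/(vv')$. The reduced fractions in it are exactly $(mu+m'u')/(mv+m'v')$ with coprime $m,m'\ge1$.

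Put $X=Q/v$ and $Y=Q/v'$, so that $X,Y\ge Q/(2Q')\to\infty$. By M\"obius inversion, the number of coprime pairs with $m/X+m'/Y\le1$ is
\[ \frac3{\pi^2}XY+O\big((X+Y)\log\min\{X,Y\}\big)=(1+o(1))\frac{3Q^2}{\pi^2vv'}, \]
uniformly over the intervals. As $|\mathcal F_Q|\sim3Q^2/\pi^2$, the probability that $r/q$ falls in any one of them is $1+o(1)$ times its length. Summing over the intervals proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}] Let $T=\log Q$ and $Q'=Q/T^{1/4}$, and write $w(r/q,Q')=(a_1,\dots,a_n)$. Both claims of Lemma \ref{poisson}, with $N=Q$, concern only this word. By Lemma \ref{transfer} they hold for $r/q$ as well. That is, $q_n\ge Q/\sqrt T$ with probability tending to $1$, and
\[ \frac1TM\big(((-1)^{k-1}a_k)_{k\le n}\big)\to Z_{P,p}\qquad\text{in distribution}. \]
Moreover, $q\ge Q/T^{1/8}$ with probability tending to $1$. On these events, $T^{1/8}\le q/q_n\le\sqrt T$ and $\log q\sim T$. The theorem now follows from \eqref{final} with $\alpha=r/q$ and $N=q$.
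\end{proof}

\end{document}
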